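\documentclass[a4paper,10pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\newcommand{\V}{\mathcal{V}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Coll}{\mathsf{Coll}}
\newcommand{\Oper}{\mathsf{Oper}}
\newcommand{\dgOper}{\mathsf{dgOper}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Mod}{\mathrm{Mod}}
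\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\nat}{nat}
\DeclareMathOperator{\crs}{cr}
\numberwithin{equation}{section}

\title{A Morita Theorem for Enriched Coloured Operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{tocdepth}{1}
\begin{abstract}
We prove that every adjunction between the homotopy theories of algebras over two coloured dg operads in characteristic zero is induced, essentially uniquely, by a morphism into an operad of modules. In particular the two homotopy theories are equivalent if and only if the operads are Morita equivalent. The same results hold for operads in $T(h)$-local spectra, and we show that they fail for operads in spectra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

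Let $A$ and $B$ be categories enriched in rational chain complexes. In \cite{To07} To\"en proved that the colimit-preserving functors between their derived categories are classified by the morphisms from $A$ to an enriched category of $B$-modules, taken in the Dwyer--Kan homotopy theory. This refines the derived Morita theorems of \cite{Ri89}, \cite{Ke94} and \cite{SS03}, which say when the two derived categories are equivalent.

The Dwyer--Kan model structure was extended to enriched coloured operads by Caviglia \cite{Ca14}. An operad $\Oo$ presents a homotopy theory, namely the $\infty$-category $\Alg_\Oo$ of its algebras, and the same two questions arise. What are the adjunctions between these $\infty$-categories, and when are two of them equivalent?

We answer both questions for operads in rational chain complexes, and also for operads in $T(h)$-local spectra. No restriction is placed on the colours, the unary operations or the constants.

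The modules over the unary operations of $\Oo$ are the colours of a larger operad. An operation with inputs $M_1,\dots,M_n$ and output $M$ is a map of modules
\[
M\longrightarrow \Oo(n)\otimes_{\Oo(1)^{\otimes n}}(M_1\otimes\dots\otimes M_n),
\]
and for every $\Oo$-algebra $A$ these operations act on the objects $\hom(M,A)$. Our main result, Theorem \ref{main}, says that this construction accounts for all right adjoints $\Alg_\Oo\to\Alg_\Pp$. To give such a functor is to choose a module for each colour of $\Pp$, together with a morphism from $\Pp$ to the operad spanned by these modules. It follows that $\Alg_\Pp\simeq\Alg_\Oo$ if and only if $\Pp$ and $\Oo$ are Morita equivalent. For operads concentrated in arity one we get back the theorems quoted above.

For instance, a one-coloured dg operad with $\Oo(1)\simeq\Q$ is determined, among such operads and up to operadic suspension, by the abstract $\infty$-category of its algebras. The space of autoequivalences of that $\infty$-category can also be read off from the operad.

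The difficulty, compared with \cite{To07}, is that $\Alg_\Oo$ is not additive. We do not assume that a functor commutes with the forgetful functors or respects any linear structure. For ordinary categories of algebras such functors can be far from linear, as the ring of Witt vectors shows, and their classification is the subject of \cite{Fr66} and \cite{BH96}. We prove that in our setting the linear structure is intrinsic (Proposition \ref{colours}) and so are the multilinear operations (Proposition \ref{operations}).

Some parts of the picture were known. Kapranov and Manin \cite{KM01} showed that Morita equivalent linear operads have equivalent categories of algebras. Caviglia and Guti\'errez \cite{CG19} characterised the morphisms of simplicial operads that induce equivalences on algebras. An operad without constants can be recovered from the Goodwillie derivatives of the identity of $\Alg_\Oo$ (see \cite{Cl21} and \cite{BB24}), but this does not classify functors. Proposition \ref{colours} was proved for $T(h)$-local Lie algebras by Shi, in work with Heuts \cite{Sh24}. We also use the periodicity argument behind the Bousfield--Kuhn functor \cite{Ku08}, and other known ingredients are credited where they occur.

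In Section \ref{sec.dg} we return to the model structure of \cite{Ca14} and show that its Morita localisation embeds fully faithfully in compactly generated $\infty$-categories. Some hypothesis on the base is necessary: Appendix \ref{app.spectra} gives two operads in spectra which have equivalent $\infty$-categories of algebras and are not Morita equivalent. We do not know whether there are such examples among dg operads over $\mathbb F_p$.

\section{Preliminaries}

We work with $\infty$-categories as in \cite{HTT} and \cite{HA}; strict objects appear only when we speak of dg operads. We write $\Fun^L$ for the $\infty$-category of colimit-preserving functors and $\Map^L$ for its maximal subgroupoid. Mapping spectra are denoted by $\hom$, and by $\nat$ in a functor category. If $X$ is an object of a pointed presentable $\infty$-category and $K$ is a pointed space, then $K\wedge X$ and $X^K$ are the tensor and the cotensor.

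\subsection{Local categories}
Fix an integer $h\geq0$ and, if $h\geq 1$, a prime. Let $T(0)=H\Q$, and for $h\geq1$ let $T(h)$ be the telescope of a $v_h$ self-map of a finite complex of type $h$. We denote by $(\V,\otimes,\un)$ the $\infty$-category of $T(h)$-local spectra. For $h=0$ this is the derived category of $\Q$.

\begin{defi}
A presentable stable $\infty$-category $\Cc$ is \emph{local} if $\hom(X,Y)$ belongs to $\V$ for all $X,Y\in\Cc$.
\end{defi}

A local category is a $\V$-module in a unique way. Colimit-preserving functors between local categories are $\V$-linear, and $\Fun^L(\V,\Cc)\simeq\Cc$ by evaluation at $\un$ (\emph{cf.} \cite[Section 5]{CSY21}).

We fix a finite pointed space $K$ as follows. If $h=0$ then $K=S^1$. If $h\geq1$ then $K$ has type $h$ and carries a map $v\colon\Sigma^eK\to K$, with $e>0$, whose cofibre is $T(h)$-acyclic; it exists by the periodicity theorem \cite{HS98}. The smash product of $T(h)$ with the dual of $K$ has the Bousfield class of $T(h)$. Hence an object $E\in\V$ with $E^K=0$ is zero.

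\begin{lemma}\label{test}
Let $\Cc$ be local.
\begin{enumerate}
\item If $K\wedge X=0$ then $X=0$.
\item The objects $K\wedge X$ generate $\Cc$ under colimits.
\item If $h\geq1$ then $v$ induces an equivalence $X^K\to\Omega^eX^K$ for every $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\hom(K\wedge X,Y)=\hom(X,Y)^K$ vanishes, so does $\hom(X,Y)$. Taking $Y=X$ gives (1), and shows that an object right orthogonal to all the $K\wedge X$ is zero, which gives (2). For (3), apply $\hom(Y,-)$ and use that the cofibre of $v$ is acyclic.
\end{proof}

\subsection{Coloured operads}
Let $C$ be a set. A \emph{$C$-collection} $A$ consists of objects $A(c_1,\dots,c_n;c)\in\V$, for $n\geq0$, with coherent permutation actions. Collections form a monoidal $\infty$-category $\Coll_C$ under the composition product. It acts on $\V^C$ by
\begin{equation}\label{action}
(A\circ X)(c)=\bigoplus_{n\geq0}\Big(\bigoplus_{c_1,\dots,c_n}A(c_1,\dots,c_n;c)\otimes X(c_1)\otimes\dots\otimes X(c_n)\Big)_{h\Sigma_n}.
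\end{equation}
A \emph{$C$-coloured operad} is an associative algebra in $\Coll_C$, and $\Oper_C$ is the $\infty$-category of these. We refer to \cite{Ha22} and \cite{Ha25} for the constructions.

A map $f\colon C\to D$ and a $D$-coloured operad $\Oo$ determine a $C$-coloured operad $f^*\Oo$, with operations $\Oo(fc_1,\dots,fc_n;fc)$. A \emph{morphism} from a $C$-coloured operad $\Pp$ to $\Oo$ is such a map $f$ together with a map $\Pp\to f^*\Oo$ in $\Oper_C$. It is \emph{fully faithful} if the latter is an equivalence.

\subsection{Algebras}
The $\infty$-category $\Alg_\Pp$ consists of the left $\Pp$-modules in $\V^C$. It is presentable, and the forgetful functor is conservative and preserves limits and sifted colimits. A morphism $\Pp\to\Oo$ induces a restriction functor $\Alg_\Oo\to\Alg_\Pp$.

For $h=0$ these notions are the usual ones. Localising the category of $C$-coloured dg operads over $\Q$ at the quasi-isomorphisms gives $\Oper_C$ (\cite[Section 5]{CH20}, \cite{Ha22}). Localising the category of strict algebras over a dg operad $\Pp$ gives $\Alg_\Pp$ \cite{Ha25}. A dg operad over a commutative $\Q$-algebra can be regarded as a dg operad over $\Q$ without changing its algebras.

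Let $\Aa$ be presentable and let $G\colon\Aa\to\V^C$ be accessible, with components $G_c$. By \eqref{action}, a map $A\circ G\to G$ is the same as a map from $A$ to the collection
\[
\End(G)(c_1,\dots,c_n;c)=\nat(G_{c_1}\otimes\dots\otimes G_{c_n},G_c).
\]
So $\End(G)$ is an endomorphism object for the pointwise action of $\Coll_C$ on $\Fun(\Aa,\V^C)$. By \cite[Section 4.7.1]{HA} it is an operad, and there is a natural equivalence
\begin{equation}\label{lifts}
\{\text{lifts of $G$ to }\Alg_\Pp\}\simeq\Map_{\Oper_C}(\Pp,\End(G)).
\end{equation}

\subsection{Analytic monads}\label{sec.analytic}

\begin{defi}
A functor $H$ between local categories is \emph{analytic} if it is given as
\[
H=\bigoplus_{n\geq0}H_n,\qquad H_n(X)=\partial_nH(X,\dots,X)_{h\Sigma_n},
\]
where $\partial_nH$ is a symmetric functor of $n$ variables which preserves colimits in each of them. A monad $T$ on a local category is \emph{analytic} if its underlying functor is analytic and its unit identifies the identity with $T_1$.
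\end{defi}

If $H$ is analytic, then $H(X_1\oplus\dots\oplus X_n)$ is the sum, over all $k_1,\dots,k_n\geq0$, of the terms
\begin{equation}\label{terms}
\partial_{k_1+\dots+k_n}H(\underbrace{X_1,\dots,X_1}_{k_1},\dots,\underbrace{X_n,\dots,X_n}_{k_n})_{h(\Sigma_{k_1}\times\dots\times\Sigma_{k_n})}.
\end{equation}
The \emph{cross effect} $\crs_nH(X_1,\dots,X_n)$ is the sum of the terms with all $k_i\geq1$. The term with all $k_i=1$ is $\partial_nH(X_1,\dots,X_n)$.

Let $\Oo$ be a $D$-coloured operad and let $\Oo_1$ be its unary part. We put $\Mod_\Oo=\Alg_{\Oo_1}$; this is a local category. It is generated by the \emph{representable} modules $R_d=\Oo(d;-)$, for which $\hom(R_d,X)=X(d)$.

The forgetful functor $U\colon\Alg_\Oo\to\Mod_\Oo$ is monadic, with monad $TX=\Oo\circ_{\Oo_1}X$. The decomposition of $\Oo$ by arity is one of $\Oo_1$-bimodules. Therefore $T$ is analytic, with
\[
\partial_nT(X_1,\dots,X_n)=\Oo(n)\otimes_{\Oo_1^{\otimes n}}(X_1\otimes\dots\otimes X_n).
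\]
In particular $\partial_nT(R_{d_1},\dots,R_{d_n})(d)=\Oo(d_1,\dots,d_n;d)$.

\section{Functors on algebras}

In this section $T$ is an analytic monad on a local category $\Cc$. We write $\Aa$ for its presentable $\infty$-category of algebras, and $F\colon\Cc\rightleftarrows\Aa\colon U$ for the free-forgetful adjunction. For $M\in\Cc$ we put
\[
U_M=\hom(M,U(-))\colon\Aa\longrightarrow\V.
\]
We are going to show that these are all the right adjoints from $\Aa$ to $\V$, and to compute the operations between them.

\subsection{Linear approximations}
Let $H$ be a functor between presentable stable $\infty$-categories with $H(0)=0$. It has assembly maps $L\wedge H(X)\to H(L\wedge X)$, for pointed spaces $L$, which are natural in $H$. The limit along the assembly maps
\[
\ell H(X)=\varprojlim_m\Sigma^mH(\Sigma^{-m}X)
\]
is an exact functor of $X$. The projection $\varepsilon\colon\ell H\to H$ induces an equivalence $\nat(E,\ell H)\simeq\nat(E,H)$ for every exact $E$. This is Goodwillie's linearisation \cite[Section 6.1.1]{HA}, applied to the opposite categories.

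\begin{lemma}\label{vanish}
If $H$ is analytic and $H_0=H_1=0$, then $\ell H=0$.
\end{lemma}
\begin{proof}
The assembly map $K\wedge H_n(X)\to H_n(K\wedge X)$ is obtained by tensoring the reduced diagonal $K\to K^{\wedge n}$ with $\partial_nH(X,\dots,X)$ and taking orbits. For $n\geq2$ this diagonal is equivariantly null in $\V$ (Lemma \ref{diagonal}). Hence $K\wedge H(X)\to H(K\wedge X)$ is null as a natural transformation.

The assembly map of the exact functor $\ell H$ is an equivalence, and it is compatible with $\varepsilon$. So the natural transformation
\[
\varepsilon\colon\ell H(K\wedge X)\longrightarrow H(K\wedge X)
\]
is null. On the other hand it is the universal map from an exact functor to $X\mapsto H(K\wedge X)$. Its source $K\wedge\ell H(X)$ is therefore zero, and we conclude by Lemma \ref{test}(1).
\end{proof}

\begin{cor}\label{multi}
If $H$ is analytic, the inclusion $\partial_nH\to\crs_nH$ becomes an equivalence after applying $\ell$ in each of the $n$ variables.
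\end{cor}
\begin{proof}
The complement of $\partial_nH$ is a finite sum $J_1\oplus\dots\oplus J_n$, where $J_i$ collects the terms \eqref{terms} with $k_1=\dots=k_{i-1}=1$ and $k_i\geq2$. As a functor of $X_i$, the summand $J_i$ satisfies the hypothesis of Lemma \ref{vanish}. The operations $\ell$ in different variables commute, so we may apply the $i$-th one first.
\end{proof}

For endofunctors of $\V$ the next statement is due to Heuts \cite{He21}.

\begin{cor}\label{homogeneous}
Every natural transformation $E\to H$ of analytic functors is a sum of transformations $E_n\to H_n$, which are induced by equivariant transformations $\partial_nE\to\partial_nH$.
\end{cor}
\begin{proof}
The direct sum is adjoint to the diagonal, so
\[
\nat(E_n,H)\simeq\nat\big(\partial_nE,\,H(X_1\oplus\dots\oplus X_n)\big)^{h\Sigma_n}.
\]
Since $\partial_nE$ vanishes when one variable is zero, it has no non-zero maps to a functor which is independent of some variable. So we may replace the target by $\crs_nH$, and then by $\partial_nH$ by Corollary \ref{multi}. The same computation applies to $H_n$ in place of $H$ and gives the same result.
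\end{proof}

\subsection{Augmented algebras}
Let $I=F(0)$ be the initial algebra. The slice $\Aa_*=\Aa_{/I}$ is pointed and presentable. Let $U_*\colon\Aa_*\to\Cc$ send $A\to I$ to the fibre of $UA\to UI$. This functor is conservative and preserves limits and sifted colimits. Its left adjoint is $F_*X=(FX\to F0)$, and
\[
U_*F_*=\bigoplus_{n\geq1}T_n.
\]
In particular every object of $\Aa_*$ is a geometric realisation of objects of the form $F_*X$.

We recall the computation of the stabilisation $\Sp(\Aa_*)$, which goes back to Basterra and Mandell \cite{BM05}.

\begin{lemma}\label{stab}
The functor $U_*\Omega^\infty\colon\Sp(\Aa_*)\to\Cc$ is an equivalence.
\end{lemma}
\begin{proof}
It is conservative, and its left adjoint is $\Sigma^\infty F_*$. Loops commute with sequential colimits in $\Aa_*$, so the unit of this adjunction is
\[
X\longrightarrow\bigoplus_{n\geq1}\varinjlim_m\Omega^mT_n(\Sigma^mX).
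\]
For $n\geq2$ the transition maps are null before taking $\Sigma_n$-orbits, so the colimit vanishes. Hence the unit is an equivalence, and by conservativity so is the counit.
\end{proof}

Put $Q=U_*\Omega^\infty\Sigma^\infty\colon\Aa_*\to\Cc$. It preserves colimits and $QF_*\simeq\id$. There is a natural map $U_*\to Q$, which on $F_*X$ is the projection onto $T_1X=X$.

For $h=0$ the following proposition is adjoint to the known triviality of loop objects (\emph{cf.} \cite[Chapter 6]{GR17}).

\begin{prop}\label{free}
There is an equivalence $K\wedge B\simeq F_*(K\wedge QB)$, natural in $B\in\Aa_*$.
\end{prop}
\begin{proof}
Suppose first that $h\geq1$. By Lemma \ref{test}(3) and the conservativity of $U_*$, the map $v$ induces a natural equivalence $A^K\simeq\Omega^eA^K$ for $A\in\Aa_*$. So $A\mapsto A^K$ lifts through $\Omega^\infty$ to a functor $\Aa_*\to\Sp(\Aa_*)$, which is accessible and preserves limits. Passing to left adjoints and using Lemma \ref{stab}, we obtain a functor $\Theta\colon\Cc\to\Aa_*$ with $K\wedge B\simeq\Theta QB$. It remains to observe that
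\[
\Theta X\simeq\Theta QF_*X\simeq K\wedge F_*X\simeq F_*(K\wedge X).
\]

Suppose now that $h=0$, so that $K\wedge B=\Sigma B$. The map of degree two on $S^1$ induces a natural endomorphism $t$ of $U_*\Sigma B$. Let $W(B)$ be the fibre of the map from $U_*\Sigma B$ to its telescope along $t-2$. The functor $W$ preserves geometric realisations.

If $B=F_*X$ then $U_*\Sigma B=\bigoplus_{n\geq1}T_n(\Sigma X)$. The summand $T_n(\Sigma X)$ is a natural retract of $\partial_nT(\Sigma X,\dots,\Sigma X)$, so $t$ acts on it as $2^n$. Thus $t-2$ is zero on the first summand and invertible on the others, and $W(F_*X)$ is the summand $\Sigma X$. It follows that the composite
\[
W(B)\longrightarrow U_*\Sigma B\longrightarrow Q\Sigma B
\]
is an equivalence when $B$ is free, and hence for every $B$.

Inverting it we get a natural map $\Sigma QB\to U_*\Sigma B$, with adjoint $F_*(\Sigma QB)\to\Sigma B$. When $B=F_*X$ the first map is the unit of the adjunction, so the second is an equivalence. Both sides preserve geometric realisations, so it is an equivalence for every $B$.
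\end{proof}

\subsection{Right adjoints and their operations}

\begin{prop}\label{colours}
For every local category $\Dd$, composition with $F$ is an equivalence
\[
\Fun^L(\Dd,\Cc)\longrightarrow\Fun^L(\Dd,\Aa).
\]
In particular $M\mapsto U_M$ is an equivalence from $\Cc^{\mathrm{op}}$ to the $\infty$-category of right adjoints $\Aa\to\V$.
\end{prop}
\begin{proof}
A colimit-preserving functor $L\colon\Dd\to\Aa$ sends the terminal object $0$ to $I$. So it has a unique map to the constant functor at $I$, and $\Fun^L(\Dd,\Aa)\simeq\Fun^L(\Dd,\Aa_*)$. The latter is pointed and presentable. Its suspension is precomposition with the suspension of $\Dd$, which is invertible, so it is stable \cite[Corollary 1.4.2.27]{HA}.

Let $\varphi\colon\Fun^L(\Dd,\Cc)\to\Fun^L(\Dd,\Aa_*)$ be composition with $F_*$. For $f,g\in\Fun^L(\Dd,\Cc)$ we have
\[
\Map(F_*f,F_*g)\simeq\Map(f,g)\times\Map\Big(f,\bigoplus_{n\geq2}T_ng\Big).
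\]
The last factor is contractible by Lemma \ref{vanish}, since $f$ is exact. Hence $\varphi$ is fully faithful.

Let $\psi$ be the right adjoint of $\varphi$, and let $\epsilon_L\colon\varphi\psi L\to L$ be the counit. By Proposition \ref{free} the object $K\wedge L$ lies in the image of $\varphi$, so $\epsilon_{K\wedge L}$ is an equivalence. Both $\varphi$ and $\psi$ are exact and $K$ is finite, so $\epsilon_{K\wedge L}\simeq K\wedge\epsilon_L$. This means that $\epsilon_L$ is an equivalence on all objects of $\Dd$ of the form $K\wedge X$. Its source and target preserve colimits, so it is an equivalence by Lemma \ref{test}(2).

The last assertion is the case $\Dd=\V$.
\end{proof}

Given $M_1,\dots,M_n\in\Cc$, the free algebra $A=F(M_1\oplus\dots\oplus M_n)$ has a canonical point in each $U_{M_i}(A)$. Evaluating at these points, and projecting onto the multilinear summand of $UA$, we get a map
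\[
\ev\colon\nat(U_{M_1}\otimes\dots\otimes U_{M_n},U_M)\longrightarrow\hom\big(M,\partial_nT(M_1,\dots,M_n)\big).
\]

\begin{prop}\label{operations}
The map $\ev$ is an equivalence for all $n\geq0$ and all $M_1,\dots,M_n,M\in\Cc$.
\end{prop}
\begin{proof}
For $n=0$ both sides are $U_M(I)$, because $I$ is initial. Let $n\geq1$. The values of $U_M$ are local, so we may compute the source of $\ev$ with the smash product of spectra. Consider
\[
Z(M_1,\dots,M_n)=\nat\big(\Sigma^\infty\Omega^\infty U_{M_1}\wedge\dots\wedge\Sigma^\infty\Omega^\infty U_{M_n},\,U_M\big).
\]
For every spectrum $E$ the counit induces an equivalence $\varinjlim_m\Sigma^{-m}\Sigma^\infty\Omega^\infty\Sigma^mE\simeq E$, and we have $\Sigma^mU_N=U_{\Sigma^{-m}N}$. So the source of $\ev$ is obtained from $Z$ by applying $\ell$ in each variable. Its projection to $Z$ is restriction along the counits.

We have $\Omega^\infty U_N=\Map_\Aa(FN,-)$, with the base point induced by $N\to0$. The smash product in the definition of $Z$ is therefore the total cofibre of the cube
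\[
S\longmapsto\Sigma^\infty_+\Map_\Aa\Big(F\big(\textstyle\bigoplus_{i\in S}M_i\big),-\Big),\qquad S\subseteq\{1,\dots,n\}.
\]
By the Yoneda lemma, evaluation at the canonical points identifies $Z$ with the total fibre of the cube $S\mapsto\hom(M,T(\bigoplus_{i\in S}M_i))$, whose maps are induced by the projections. This total fibre is $\hom(M,\crs_nT(M_1,\dots,M_n))$. Since $\ell$ commutes with $\hom(M,-)$, the statement follows from Corollary \ref{multi}.
\end{proof}

\section{The Morita theorem}

\subsection{Operads of modules}
Let $\Oo$ be a $D$-coloured operad. We apply the previous section to the monad of $\Oo$ on $\Mod_\Oo$.

\begin{defi}
For a family $M=(M_c)_{c\in C}$ of objects of $\Mod_\Oo$, let $U_M\colon\Alg_\Oo\to\V^C$ be the functor with components $U_{M_c}$. The \emph{operad spanned by $M$} is $\Oo_M=\End(U_M)$.
\end{defi}

By Proposition \ref{operations} its operations are
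\[
\Oo_M(c_1,\dots,c_n;c)\simeq\hom\big(M_c,\ \Oo(n)\otimes_{\Oo_1^{\otimes n}}(M_{c_1}\otimes\dots\otimes M_{c_n})\big).
\]
A strict model for $h=0$ is described in Section \ref{sec.dg}.

\begin{lemma}\label{yoneda}
Let $f\colon C\to D$ be a map and let $M_c=R_{f(c)}$. The map $f^*\Oo\to\Oo_M$ which classifies the restriction functor $\Alg_\Oo\to\Alg_{f^*\Oo}$ is an equivalence.
\end{lemma}
\begin{proof}
The target of $\ev$ is $\Oo(fc_1,\dots,fc_n;fc)$. Evaluating an operation of $\Oo$ on the generators of a free algebra gives back that operation. So the composite of our map with $\ev$ is the identity, and Proposition \ref{operations} applies.
\end{proof}

\begin{defi}\label{def.morita}
A module $M$ is \emph{atomic} if $\hom(M,-)\colon\Mod_\Oo\to\V$ preserves colimits; for $h=0$ this means that $M$ is compact. A family $(M_c)$ \emph{generates} if the functors $\hom(M_c,-)$ are jointly conservative.

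A morphism $f\colon\Pp\to\Oo$ is a \emph{Morita equivalence} if it is fully faithful and the modules $R_{f(c)}$ generate. Two operads are \emph{Morita equivalent} if they are connected by a zig-zag of Morita equivalences.
\end{defi}

\subsection{Adjunctions and equivalences}

We can now state and prove the main result.

\begin{thm}\label{main}
Let $\V$ be the derived category of $\Q$ or the $\infty$-category of $T(h)$-local spectra. Let $\Pp$ and $\Oo$ be operads in $\V$, with sets of colours $C$ and $D$.
\begin{enumerate}
\item The right adjoint of every colimit-preserving functor $\Alg_\Pp\to\Alg_\Oo$ has underlying functor $U_M$, for an essentially unique family $M=(M_c)_{c\in C}$ in $\Mod_\Oo$. The fibre over $M$ of the resulting map
\[
\Map^L(\Alg_\Pp,\Alg_\Oo)\longrightarrow(\Mod_\Oo^{\simeq})^C
\]
is $\Map_{\Oper_C}(\Pp,\Oo_M)$.
\item The functor corresponding to $M$ and $\alpha\colon\Pp\to\Oo_M$ is an equivalence if and only if the $M_c$ are atomic and generate, and $\alpha$ is an equivalence.
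\item The $\infty$-categories $\Alg_\Pp$ and $\Alg_\Oo$ are equivalent if and only if $\Pp$ and $\Oo$ are Morita equivalent.
\end{enumerate}
\end{thm}
\begin{proof}
(1) A functor $G\colon\Alg_\Oo\to\Alg_\Pp$ is a right adjoint if and only if it is accessible and preserves limits. This holds if and only if it holds for all the components $G_c\colon\Alg_\Oo\to\V$. By Proposition \ref{colours} the space of families of such components is $(\Mod_\Oo^\simeq)^C$. The space of lifts of $U_M$ to $\Alg_\Pp$ is given by \eqref{lifts}.

(2) Suppose that $G$ is an equivalence. By Proposition \ref{colours} its left adjoint induces an equivalence
\[
\Mod_\Pp\simeq\Fun^L(\V,\Alg_\Pp)\simeq\Fun^L(\V,\Alg_\Oo)\simeq\Mod_\Oo,
\]
which sends $R_c$ to $M_c$. The $R_c$ are atomic and generate, so the same is true of the $M_c$. Let $U_\Pp\colon\Alg_\Pp\to\V^C$ be the forgetful functor. Then $\alpha$ is the composite
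\[
\Pp\longrightarrow\End(U_\Pp)\longrightarrow\End(U_\Pp G)=\Oo_M.
\]
The first map is an equivalence by Lemma \ref{yoneda}, and the second because $G$ is one.

Conversely, suppose that the $M_c$ are atomic and generate, and that $\alpha$ is an equivalence. The functor $g=(\hom(M_c,-))_c\colon\Mod_\Oo\to\V^C$ is conservative and preserves colimits. Its left adjoint is $fX=\bigoplus_cX(c)\otimes M_c$. So $U_M=gU$ is conservative and preserves geometric realisations, and its monad $gTf$ is analytic. By \cite[Corollary 4.7.3.16]{HA} it is enough to show that the comparison map of monads
\[
\beta\colon\Pp\circ X\longrightarrow gTfX
\]
is an equivalence.

By Corollary \ref{homogeneous}, $\beta$ is the sum of the maps induced by its multilinear components $\beta_n$. These are transformations of functors which preserve colimits in each variable. It therefore suffices to check them on the generators $\un_c$ of $\V^C$, where $\un_c$ is the unit placed in colour $c$. The component in colour $c$ of $\beta_n(\un_{c_1},\dots,\un_{c_n})$ is
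\[
\Pp(c_1,\dots,c_n;c)\overset{\alpha}{\longrightarrow}\Oo_M(c_1,\dots,c_n;c)\overset{\ev}{\longrightarrow}\hom\big(M_c,\partial_nT(M_{c_1},\dots,M_{c_n})\big),
\]
which is an equivalence by Proposition \ref{operations}.

(3) By (2) and Lemma \ref{yoneda}, restriction along a morphism of operads is an equivalence if and only if that morphism is a Morita equivalence. This proves one implication.

For the other, let $G$ be an equivalence, corresponding to $(M,\alpha)$. Let $N$ be the family indexed by $C\sqcup D$ which consists of the $M_c$ and the $R_d$, and put $\Ee=\Oo_N$. By (2) the tautological functor $G'\colon\Alg_\Oo\to\Alg_\Ee$ is an equivalence. The restrictions of $\Ee$ to $C$ and to $D$ are $\Oo_M\simeq\Pp$ and, by Lemma \ref{yoneda}, $\Oo$. So we have morphisms
\[
\Pp\longrightarrow\Ee\longleftarrow\Oo.
\]
The composites of $G'$ with the two restriction functors are $G$ and the identity. Hence both restriction functors are equivalences, and both morphisms are Morita equivalences.
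\end{proof}

\begin{cor}\label{one}
Suppose that $\Pp$ and $\Oo$ have one colour, and that their units $\un\to\Pp(1)$ and $\un\to\Oo(1)$ are equivalences. The space of equivalences $\Alg_\Pp\simeq\Alg_\Oo$ is the space of pairs consisting of an invertible object $M\in\V$ and an equivalence $\Pp\simeq\Oo_M$. Here $\Oo_M(n)\simeq M^{-1}\otimes\Oo(n)\otimes M^{\otimes n}$.
\end{cor}
\begin{proof}
We have $\Mod_\Oo=\V$, and an atomic object of $\V$ is dualisable. If $\Pp\simeq\Oo_M$, then $\un\to\hom(M,M)$ is an equivalence, so $M$ is invertible. Conversely an invertible object is atomic and generates.
\end{proof}

\begin{exm}
Let $h=0$ and let $\Oo$ be as in Corollary \ref{one}. The invertible objects are the shifts $\Q[r]$, and the operads $\Oo_{\Q[r]}$ are the operadic suspensions of $\Oo$. So $\Alg_\Oo$ determines $\Oo$ up to suspension. In particular $\Oo$ is formal if and only if $\Alg_\Oo$ and $\Alg_{H_*\Oo}$ are equivalent as abstract $\infty$-categories.

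Suppose moreover that $\Oo(2)$ has non-zero bounded homology, so that $\Oo$ is not equivalent to any non-trivial suspension of itself. Then the space of autoequivalences of $\Alg_\Oo$ is the homotopy quotient of the space of homotopy automorphisms of $\Oo$ by $\Q^\times$, where $\lambda$ acts on $\Oo(n)$ by $\lambda^{n-1}$. This applies to the chains on the little discs operads.

If $\Oo$ is concentrated in degree zero, it has a cofibrant resolution in non-negative degrees, and its homotopy automorphisms are just its automorphisms. So the space of autoequivalences is contractible for commutative algebras and for Lie algebras. For associative algebras it is $\mathbb Z/2$, generated by passage to the opposite algebra.
\end{exm}

\begin{exm}
Let $h\geq1$. By \cite{He21} the $\infty$-category of $v_h$-periodic spaces is equivalent to that of algebras over the spectral Lie operad in $\V$. Theorem \ref{main} therefore classifies all its colimit-preserving endofunctors.
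\end{exm}

\subsection{Remark on commutative algebras}
The results of Section 3 also apply to the free commutative algebra monad on a local, presentably symmetric monoidal $\infty$-category $\Cc$. Here the answer can be stated without mentioning enriched operads.

\begin{prop}
The assignment $M\mapsto\hom(M,-)$ is an anti-equivalence from the $\infty$-category of cocommutative coalgebras in $\Cc$ to that of right adjoints $\CAlg(\Cc)\to\CAlg(\V)$. The space of autoequivalences of $\CAlg(\V)$ is contractible.
\end{prop}
\begin{proof}
The functor $\hom\colon\Cc^{\mathrm{op}}\times\Cc\to\V$ is lax symmetric monoidal. So $M\mapsto U_M$ is a morphism of $\infty$-operads from $\Cc^{\mathrm{op}}$ to $\Fun(\CAlg(\Cc),\V)$, with the pointwise tensor product. On spaces of operations it is a section of $\ev$, hence an equivalence by Proposition \ref{operations}. By Proposition \ref{colours} its image consists of the right adjoints. Taking commutative algebras on both sides gives the first assertion.

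Now let $\Cc=\V$ and suppose that the functor defined by $M$ is an equivalence. Then $M$ is invertible, again by Proposition \ref{colours}. The functor preserves the initial algebra, so the dual $\un\to\hom(M,\un)$ of the counit is an equivalence. Hence $M$ is the terminal coalgebra $\un$.
\end{proof}

\section{Mapping spaces of dg operads}\label{sec.dg}

In this section $h=0$ and operads are strict. Let $\dgOper$ be the category of coloured dg operads over $\Q$, with the model structure of \cite[Theorem 4.22]{Ca14}. Its weak equivalences are the Dwyer--Kan equivalences and every object is fibrant. Its fibrations and trivial fibrations are, in particular, fibrations and trivial fibrations on all complexes of operations.

Let $\Oo$ be a dg operad. Choose a set of cofibrant dg $\Oo_1$-modules which are compact in $\Mod_\Oo$, containing the representable modules and a model of every compact object. They are the colours of a dg operad $\Perf(\Oo)$, with
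\[
\Perf(\Oo)(M_1,\dots,M_n;M)=\Hom_{\Oo_1}\big(M,\ \Oo(n)\otimes_{\Oo_1^{\otimes n}}(M_1\otimes\dots\otimes M_n)\big)
\]
and composition induced by that of $\Oo$. Since the modules are cofibrant, this is the derived mapping complex into the derived tensor product. The representable modules give a Morita equivalence $\Oo\to\Perf(\Oo)$.

An $\Oo$-algebra $A$ gives the $\Perf(\Oo)$-algebra $M\mapsto\Hom_{\Oo_1}(M,A)$. For a family $M$ of colours indexed by $C$, this action is classified by a map
\begin{equation}\label{strict}
M^*\Perf(\Oo)\longrightarrow\Oo_M.
\end{equation}
Its composite with $\ev$ is the identity on operations, so it is an equivalence by Proposition \ref{operations}.

\begin{thm}\label{dg}
For dg operads $\Pp$ and $\Oo$, the derived mapping space
\[
\Map_{\dgOper}(\Pp,\Perf(\Oo))
\]
is naturally equivalent to the space of left adjoints $\Alg_\Pp\to\Alg_\Oo$ which preserve compact objects.
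\end{thm}
\begin{proof}
Let $X(\Pp)$ be the derived mapping space. Let $Y(\Pp)$ be the second space, regarded as the space of right adjoints $\Alg_\Oo\to\Alg_\Pp$ which preserve filtered colimits. A Dwyer--Kan equivalence is a Morita equivalence, so $Y$ inverts it by Theorem \ref{main}. The action of $\Perf(\Oo)$ is a point of $Y(\Perf(\Oo))$, and so defines a natural map $\theta\colon X\to Y$.

Let $\eta_C$ be the initial operad with colours $C$. We claim that, for every $\Pp$ with colours $C$, the square
\begin{equation}\label{square}
\begin{array}{ccc}
X(\Pp)&\longrightarrow&Y(\Pp)\\
\downarrow&&\downarrow\\
X(\eta_C)&\longrightarrow&Y(\eta_C)
\end{array}
\end{equation}
is cartesian. Since $\eta_C$ is cofibrant, every component of $X(\eta_C)$ contains a family $M$ of colours of $\Perf(\Oo)$. The inclusion of $C$-coloured operads in operads under $\eta_C$ is left Quillen, and its right adjoint is restriction of colours. So the fibre of the left column over $M$ is $\Map_{\Oper_C}(\Pp,M^*\Perf(\Oo))$.

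By \eqref{lifts}, the fibre of the right column over $\theta(M)$ is $\Map_{\Oper_C}(\Pp,\Oo_M)$. The map between the two fibres is natural in $\Pp\in\Oper_C$, so it is composition with \eqref{strict}. This proves the claim.

It remains to show that the bottom row of \eqref{square} is an equivalence. Both functors send coproducts of the trivial one-coloured operad $\eta$ to products, so it is enough to treat $\theta_\eta$.

A point of $Y(\eta)$ is a functor $U_M$ with $FM$ compact. Then $F_*M$ is compact in the slice over the initial algebra. The right adjoint of $Q$ preserves filtered colimits, so $M\simeq QF_*M$ is compact. Hence $\theta_\eta$ is surjective on components.

Finally, let $\mathbb I$ be the operad generated by a unary isomorphism between two colours $0$ and $1$. The map $\eta\to\mathbb I$ is a Dwyer--Kan equivalence. So, for $\Pp=\mathbb I$, the columns of \eqref{square} are the diagonals of $X(\eta)$ and $Y(\eta)$. As the square is cartesian, $\theta_\eta$ is an equivalence on all path spaces.
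\end{proof}

\begin{cor}
The functor $\Oo\mapsto\Alg_\Oo$ induces a fully faithful embedding of the localisation of $\dgOper$ at the Morita equivalences in the $\infty$-category of compactly generated $\infty$-categories and left adjoints preserving compact objects.
\end{cor}
\begin{proof}
Call $\Oo$ \emph{saturated} if $\Oo\to\Perf(\Oo)$ is a Dwyer--Kan equivalence. Every operad of the form $\Perf(\Oo)$ is saturated, because its unary part is pretriangulated and idempotent complete up to homotopy. If $\Oo$ is saturated, Theorem \ref{dg} identifies $\Map_{\dgOper}(\Pp,\Oo)$ with the space of morphisms from $\Alg_\Pp$ to $\Alg_\Oo$.

In particular saturated operads are local with respect to Morita equivalences. Every operad admits a Morita equivalence to a saturated one. So the saturated operads form the localisation, and the functor is fully faithful on them.
\end{proof}

\appendix

\section{The reduced diagonal}

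We prove here the fact used in Lemma \ref{vanish}. We write $K$ also for the localised suspension spectrum of $K$.

\begin{lemma}\label{diagonal}
For $n\geq2$ the reduced diagonal $\Delta\colon K\to K^{\otimes n}$ is null in $\Fun(B\Sigma_n,\V)$.
\end{lemma}
\begin{proof}
If $h=0$ then $(K^{\otimes n})^{h\Sigma_n}$ is a retract of $\Q[n]$, which receives no non-zero map from $K=\Q[1]$.

Let $h\geq1$, so that $v$ is invertible in $\V$. Consider the equivariant map
\[
a\colon\Sigma^eK^{\otimes n}\longrightarrow(\Sigma^eK)^{\otimes n}\overset{v^{\otimes n}}{\longrightarrow}K^{\otimes n},
\]
whose first factor is induced by the diagonal of $S^e$. Naturality of the diagonal gives an equivariant homotopy $\Delta\circ v\simeq a\circ\Sigma^e\Delta$. Let $v^m\colon\Sigma^{me}K\to K$ be the $m$-th iterate of $v$. Then the classes
\[
\Sigma^{me}\Delta\circ(v^m)^{-1}\colon K\longrightarrow\Sigma^{me}K^{\otimes n}
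\]
are compatible with the tower whose transition maps are the suspensions of $a$. By the Milnor sequence, $\Delta$ factors equivariantly through the limit of this tower.

The diagonal $S^e\to S^{ne}$ is null if we forget the action, hence so is $a$. Limits in $\Fun(B\Sigma_n,\V)$ are computed on underlying objects, so the limit of the tower is zero.
\end{proof}

\section{Operads in spectra}\label{app.spectra}

The definitions of operads, algebras, modules and Morita equivalences make sense with the $\infty$-category $\Sp$ of spectra in place of $\V$. Lemma \ref{vanish} then fails because of the Tate diagonal, and we use this to show that Theorem \ref{main}(3) fails too.

Put $\Gamma X=\Sigma(X\otimes X)_{h\Sigma_2}$. Let
\[
\delta_X\colon X\longrightarrow(X\otimes X)^{t\Sigma_2}\longrightarrow\Gamma X
\]
be the Tate diagonal \cite[Section III.1]{NS18} followed by the boundary map. Let $N=\Ss^{-2}$.

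The map $\delta_N$ is non-zero in mod $2$ homology. Indeed, its double suspension is the composite $\Ss\to\Ss^{t\Sigma_2}\to\Sigma\mathbb{RP}_{-2}^\infty$ of the unit and the canonical projection. The unit of $H\mathbb F_2^{t\Sigma_2}$ is non-zero, and $\pi_0H\mathbb F_2^{t\Sigma_2}$ projects isomorphically onto $H_0(\Sigma\mathbb{RP}_{-2}^\infty;\mathbb F_2)$.

For $i=0,1$ we define an operad $\Pp^i$ with two colours $x$ and $y$. Start from the free operad whose algebras are pairs of spectra $(X,Y)$ with maps
\[
c\colon N\to X,\qquad a\colon X\to Y,\qquad b\colon\Gamma X\to Y.
\]
Then attach a null-homotopy of the family of constants
\[
a\circ c+i\cdot b\circ\Gamma(c)\circ\delta_N\colon N\longrightarrow Y.
\]

\begin{prop}
The $\infty$-categories $\Alg_{\Pp^0}$ and $\Alg_{\Pp^1}$ are equivalent, but $\Pp^0$ and $\Pp^1$ are not Morita equivalent.
\end{prop}
\begin{proof}
By naturality $\Gamma(c)\circ\delta_N\simeq\delta_X\circ c$. So a $\Pp^i$-algebra consists of a map $c\colon N\to X$ together with a map to $Y$ from the cofibre of
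\[
(c,\,i\cdot\delta_Xc)\colon N\longrightarrow X\oplus\Gamma X.
\]
The natural automorphism $\left(\begin{smallmatrix}1&0\\ \delta_X&1\end{smallmatrix}\right)$ of $X\oplus\Gamma X$ identifies the two cofibres. This proves the first assertion.

The colour $y$ is not an input of any generator, so the attachment only changes the constants of colour $y$. It replaces $N\oplus\Gamma N$ by the cofibre of $(1,i\cdot\delta_N)$. Apart from the identities, the non-zero operations of $\Pp^i$ are therefore
\[
\Pp^i(\,;x)=N,\quad\Pp^i(\,;y)\simeq\Gamma N,\quad\Pp^i(x;y)=\Ss\oplus\Sigma N,\quad\Pp^i(x,x;y)=\Sigma\Ss.
\]
The two summands of $H=\Ss\oplus\Sigma N$ correspond to $a$ and to $b(c,-)$. The composite $a\circ c\colon N\to\Gamma N$ is $-i\cdot\delta_N$.

Consider the map given by composition and the Hurewicz homomorphism:
\begin{equation}\label{invariant}
\pi_0\Pp^i(x;y)\otimes\pi_{-2}\Pp^i(\,;x)\longrightarrow H_{-2}(\Pp^i(\,;y);\mathbb F_2).
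\end{equation}
The group $\pi_0H$ is generated by $a$ and by a multiple of the Hopf map, and the latter contributes nothing in homology. So \eqref{invariant} is zero for $i=0$ and non-zero for $i=1$.

Both operads have the same $\infty$-category of modules, namely that of triples $(X,Y,H\otimes X\to Y)$. A Morita equivalence induces an equivalence of module categories \cite{SS03}. This equivalence commutes with the functors $\partial_nT$, as one checks on representable modules. So a zig-zag of Morita equivalences would give an autoequivalence $\Phi$ of the module category which commutes with $\partial_2T$ and carries the module of constants of $\Pp^0$ to that of $\Pp^1$.

The functor $\partial_2T$ sends $(X,Y)$ and $(X',Y')$ to $(0,\Sigma X\otimes X')$. Hence the modules $Z$ with $\partial_2T(Z,-)=0$ are those with $X=0$. They form a copy of $\Sp$ generated by $R_y=(0,\Ss)$. Its left orthogonal is a copy of $\Sp$ generated by $R_x=(\Ss,H)$. Both subcategories are preserved by $\Phi$, and autoequivalences of $\Sp$ are shifts. So $\Phi R_x\simeq\Sigma^rR_x$ and $\Phi R_y\simeq\Sigma^sR_y$ for some integers $r$ and $s$.

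Since $\Pp^0(\,;x)=\Pp^1(\,;x)=N$ we have $r=0$. Since $\hom(R_y,R_x)=H$ is not equivalent to a non-trivial shift of itself, we have $s=0$. Thus $\Phi$ identifies the two maps \eqref{invariant}, which is a contradiction.
\end{proof}

\end{document}
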